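\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\beta_{\mathrm b}}
\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}

\title{The blue-percolation onset of the Edwards--Anderson\\ spin glass to all orders in $1/d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the onset $\bb(d)$ of blue percolation in the Chayes--Machta--Redner
representation of the zero-field Edwards--Anderson spin glass to all orders in
$1/d$. Only the leading term was known. For symmetric iid couplings with an
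exponential moment, in periodic joint limits, $\bb(d)$ has a full asymptotic
expansion, and
\[
 \E\tanh(\bb|J|)=\frac1{2d}+\frac1{(2d)^2}+\frac5{(2d)^3}+O(d^{-4})
\]
for every such law. The third coefficient separates blue percolation from
independent bond percolation, where it is $7/2$. The transition takes place in a
window narrower than every power of $1/d$. Just below the window, the mean
cluster size is asymptotic to $(1-\beta/\bb)^{-1}$. Just above it, both overlap
signs percolate, with densities at least proportional to $\beta/\bb-1$. The proof
counts locally optimal paths with a finite transfer matrix and joins large
clusters by sprinkling. It needs no lace expansion, no monotonicity in $\beta$
and no computer.
\end{abstract}

\section{Introduction and results}

The Edwards--Anderson model places a spin $\pm1$ at each site of $\Z^d$ and a
random coupling on each nearest-neighbor edge. The sign of the coupling decides
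whether the edge prefers equal or opposite spins, and an edge that gets its
preference is called \emph{satisfied}. Because the signs are random, a
low-temperature pattern cannot be written down in advance. One therefore
compares two \emph{replicas} $\sigma$ and $\tau$, sampled independently for the
same couplings, through their \emph{overlap} $q_x=\sigma_x\tau_x$.

The Chayes--Machta--Redner (CMR) representation \cite{CMR} draws a random graph
on top of the replicas. An edge satisfied in both is colored \emph{blue} with a
probability that grows with the inverse temperature $\beta$. The overlap is
constant on each blue cluster. In the picture of Machta, Newman and Stein,
cooling first creates two infinite blue clusters of opposite overlap and equal
density. Spin-glass order begins later, when the two densities separate. They
proved this for the Sherrington--Kirkpatrick model \cite{MNS1,MNS2}, and the
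three-dimensional model has been studied by simulation \cite{MNS1,MW}.

On the lattice, the first of these two transitions was established by Pei
\cite{Pei}. With $m=\E|J|$, that work shows that the onset $\bb(d)$ of blue
percolation satisfies $2dm\,\bb(d)\to1$. It also gives computer-assisted proofs of
percolation for $\pm1$ couplings at particular temperatures in dimensions $7$
to~$12$. The asymptotic result comes from a comparison with independent site
percolation, which already loses accuracy at the second term. It therefore does
not decide whether the dependence between blue bonds moves the threshold, or how
abruptly percolation sets in.

For independent bonds much more is known. Kesten \cite{Kesten90} proved
$2d\,p_c\to1$, and Hara and Slade \cite{HS} obtained
\begin{equation}\label{eq:HS}
 p_c^{\rm bond}(\Z^d)=\frac1{2d}+\frac1{(2d)^2}+\frac{7/2}{(2d)^3}+O(d^{-4}).
\end{equation}
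Van der Hofstad and Slade \cite{vdHS} proved that an expansion exists to all
orders, and Heydenreich and Matzke \cite{HM} found three terms for site
percolation. These refinements rest on the lace expansion, and through it on
independence and correlation inequalities. The disorder-averaged blue bonds have
dependence of unbounded range, and they are not known to be monotone in $\beta$.

We prove an expansion to all orders for $\bb(d)$ and compute its first three
terms. We also show that the regimes of exponential decay and of percolation in
both signs are separated by less than any power of $1/d$.

\subsection{Model, thermodynamic limits and main results}

The couplings $J_e$ are iid with a symmetric law that does not depend on $d$. We
assume throughout that
\begin{equation}\label{eq:moment}
 m:=\E|J|>0,\qquad \E e^{a|J|}<\infty\ \text{ for some }a>0.
\end{equation}
This covers $\pm1$ and Gaussian couplings. Put $m_j=\E|J|^j$ and
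$b=b(\beta)=\E\tanh(\beta|J|)$.

On a finite graph, sample $J$, and then sample $\sigma$ and $\tau$ independently
from the Gibbs measure proportional to
$\exp(\beta\sum_{xy}J_{xy}\sigma_x\sigma_y)$. Given these variables, each edge
$e=xy$ with $J_e\sigma_x\sigma_y>0$ and $J_e\tau_x\tau_y>0$ is independently
blue, written $B_e=1$, with probability $1-e^{-4\beta|J_e|}$. No other edge is
blue. Following \cite{Pei}, let $\mathcal L_{d,\beta}$ be the set of local limit
points of the joint law of $(J,\sigma,\tau,B)$ on the tori $(\Z/L\Z)^d$ as
$L\to\infty$. Each such limit is invariant under translations and under
$\tau\mapsto-\tau$. With $\Cb(o)$ the blue cluster of the origin, define
\[
 \bb=\bb(d)=\inf\{\beta\ge0:\ \nu(|\Cb(o)|=\infty)>0
 \text{ for some }\nu\in\mathcal L_{d,\beta}\}.
\]

\begin{theorem}[The onset to all orders]\label{thm:expansion}
Under \eqref{eq:moment} there are real numbers $a_1,a_2,\ldots$, depending only
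on the coupling law, such that for every $K\ge1$
\[
 2dm\,\bb(d)=1+\sum_{j=1}^{K-1}\frac{a_j}{(2d)^j}+O(d^{-K}).
\]
The first two are $a_1=1$ and $a_2=5+m_3/(3m^3)$. Equivalently,
\begin{equation}\label{eq:three}
 b(\bb)=\frac1{2d}+\frac1{(2d)^2}+\frac5{(2d)^3}+O(d^{-4}).
\end{equation}
\end{theorem}

Thus $a_2=16/3$ for $\pm1$ couplings and $a_2=5+\pi/3$ for Gaussian couplings. On
a tree the blue bonds are independent with probability $b$, so \eqref{eq:HS} is
the natural benchmark. Subtracting it gives
\[
 b(\bb)-p_c^{\rm bond}(\Z^d)=\tfrac32(2d)^{-3}+O(d^{-4}).
\]
In high dimension, the dependence between blue bonds strictly delays percolation.

\begin{theorem}[The transition window]\label{thm:window}
Assume \eqref{eq:moment}, fix $K\ge1$, and put
$\beta_{\rm win}=\sqrt{\log(2d)/(24m_2d)}$. There are $d_0$ and $C$, depending on
$K$ and the coupling law, such that the following hold for $d\ge d_0$ and every
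$\nu\in\mathcal L_{d,\beta}$.
\begin{enumerate}
\item If $\beta\le(1-d^{-K})\bb$, the probability that $\Cb(o)$ reaches distance
$s$ decays exponentially in $s$. If also $\beta\ge\bb/2$, then
\[
 \bigl|(1-\beta/\bb)\,\E_\nu|\Cb(o)|-1\bigr|\le C/d.
\]
\item If $(1+d^{-K})\bb\le\beta\le\beta_{\rm win}$, then almost surely there is
an infinite blue cluster of each overlap sign. If also $\beta\le2\bb$, then
\[
 \nu(|\Cb(o)|=\infty,\ q_o=\pm1)\ge C^{-1}(\beta/\bb-1)
 \quad\text{for each sign.}
\]
\end{enumerate}
\end{theorem}

The corresponding statements in \cite{Pei} keep $\beta$ a fixed factor away from
the onset, although its leading-order result needs only a finite mean. We use two
of those statements, and only far from the onset. For large $d$, and in every
periodic limit:
\begin{itemize}
\item[(P1)] the radius of $\Cb(o)$ has an exponential tail if $2dm\beta\le1/3$
\cite[Theorem~1.1]{Pei};
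\item[(P2)] both signs percolate almost surely if $2dm\beta\ge2$ and
$\beta\le\beta_{\rm win}$ \cite[Corollary~H.4]{Pei}.
\end{itemize}

\subsection{Proof roadmap: local expansion and global geometry}

The first difficulty is the normalization of the two Gibbs measures, which
couples distant edges. Averaging a fair sign reduces the effect of an edge from
order $\beta$ to order $\beta^2$. This cancellation is used in \cite{FZ} and
\cite[Lemma~2.2]{Pei}. We extend it to mixed differences in any bounded set of
edges. The blue graph of one overlap sign then becomes a perturbation of
independent site--bond percolation. Comparison with such a model goes back to
\cite{MNS2} and \cite[Appendix~H]{Pei}.

Counting all blue paths would overcount, because a vertex can be reached in
several ways. We count only paths that have no short improvement. A cluster
expansion, stopped at a finite order, shows that the weight of the next step is
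determined by the last few steps, up to any prescribed power of $1/d$. Modulo
lattice symmetries there are finitely many such histories. Their transfer matrix
has a leading eigenvalue $\lambda$ that is analytic in $1/d$. Finite-memory walks
were used in a similar way for the connective constant \cite{Kesten64,HS}.

The approximation is accurate for paths of length polynomial in $d$, and this is
long enough. If $\lambda<1$, such paths are so unlikely that a chaining argument
gives exponential decay. If $\lambda>1$, a second moment puts a large cluster
near almost every vertex. We join these clusters by the sprinkling argument of
Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, in the isoperimetric form of
\cite{ABS}.

\paragraph{Reading guide.}
Section~\ref{sec:local} contains everything specific to the spin glass.
Sections~\ref{sec:memory} and~\ref{sec:moments} construct $\lambda$ and relate it
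to cluster growth. Section~\ref{sec:global} proves Theorem~\ref{thm:window} and
the existence of the expansion. Section~\ref{sec:three} computes the
coefficients.

\section{The CMR law as a perturbation of site--bond percolation}\label{sec:local}

We work on a torus $(V,E)$ whose side is large compared with every scale below.
No constant depends on this side. Let $\beta>0$ be small and put $p=2b$.

For $U\subseteq E$ we define a law $P_U$ of
$(\eta,\xi)\in\{0,1\}^V\times\{0,1\}^E$. Sample the CMR model on the graph
$(V,U)$ and put $\eta_x=\mathbf1\{q_x=1\}$. If $e\in U$ has $\eta=1$ at both
endpoints, put $\xi_e=B_e$. On every other edge let $\xi_e$ be an independent
Bernoulli$(p)$ variable. A subgraph is \emph{open} if $\eta=1$ on its vertices
and $\xi=1$ on its edges.

The law $P_\varnothing$ is a product measure with site density $1/2$ and bond
density $p$. Under $P:=P_E$, the open paths are exactly the blue paths of overlap
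$+1$.

Put $T_e=\tanh(\beta J_e)$ and
$\mathsf Z_U=2^{-|V|}\sum_{\varrho\in\{\pm1\}^V}\prod_{xy\in U}(1+T_{xy}\varrho_x\varrho_y)$.
The gauge change $J_{xy}\mapsto J_{xy}\sigma_x\sigma_y$ preserves the coupling
law and $\mathsf Z_U$, and it replaces $(\sigma,\tau)$ by $(1,q)$. Since
$1-e^{-4\beta|J_e|}=4|T_e|/(1+|T_e|)^2$, the density of $P_U$ with respect to
$P_\varnothing$ is
\begin{equation}\label{eq:density}
 D_U=\E\Bigl[\mathsf Z_U^{-2}\prod_{e\in U}h_e\Bigr],\qquad
 h_{xy}=\begin{cases}
 (1+T_{xy})(1+T_{xy}q_xq_y),&\eta_x\eta_y=0,\\
 4\max(T_{xy},0)/p,&\eta_x\eta_y=1,\ \xi_{xy}=1,\\
 (1-|T_{xy}|)^2/(1-p),&\eta_x\eta_y=1,\ \xi_{xy}=0.
 \end{cases}
\end{equation}
Here $q=2\eta-1$ and the expectation is over $J$. The function $D_U$ is positive,
involves only the variables on $U$ and its endpoints, and factorizes over
vertex-disjoint unions.

For a set function $f$ and disjoint sets $S,U$, write
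\[
 \partial_Sf(U)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}f(U\cup S').
\]

\begin{lemma}[Mixed differences of the density]\label{lem:mixed}
For each $k$ there are $C_k$ and $\beta_k>0$, depending only on the coupling law,
such that for $\beta\le\beta_k$, disjoint $S,U\subseteq E$ with $|S|\le k$, and
every $(\eta,\xi)$,
\[
 |\partial_SD_U|\le C_k\,D_U\prod_{e\in S}\beta(\beta+\xi_e).
\]
\end{lemma}

\begin{proof}
Fix the couplings on $U$, with Gibbs average $\langle\cdot\rangle$, and put
\[
 \Theta(t)=\Bigl\langle\prod_{xy\in S}(1+t_{xy}\varrho_x\varrho_y)\Bigr\rangle,
 \qquad t\in(-1,1)^S.
\]
For $S'\subseteq S$, the ratio $\mathsf Z_{U\cup S'}/\mathsf Z_U$ is $\Theta$
evaluated at $t_e=T_e\mathbf1\{e\in S'\}$. Let $L_e$ act on functions of $t_e$ by
$L_eg=\E[h_eg(T_e)]-g(0)$. Then
\[
 \partial_SD_U=\E\Bigl[\mathsf Z_U^{-2}\prod_{e\in U}h_e\cdot
 \Bigl(\prod_{e\in S}L_e\Bigr)\Theta^{-2}\Bigr],
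\]
so it suffices to bound the last factor uniformly. Taylor's formula gives
\[
 L_eg=(\E h_e-1)g(0)+\E[h_eT_e]\,g'(0)
 +\E\Bigl[h_eT_e^2\int_0^1(1-u)g''(uT_e)\,du\Bigr].
\]
By symmetry of $J$, the pair $(\E h_e-1,\ \E[h_eT_e])$ equals, in the three cases
of \eqref{eq:density},
\[
 \bigl(q_xq_y\E T^2,\ (1+q_xq_y)\E T^2\bigr),\qquad
 \bigl(0,\ 2\E T^2/p\bigr),\qquad
 \bigl(\E T^2/(1-p),\ 0\bigr).
\]
As $p\sim2m\beta$, both entries are $O(\beta(\beta+\xi_e))$.

The function $\Theta$ is multiaffine, it and all its partial derivatives are
bounded by $2^k$, and $\Theta\ge\prod_e(1-|t_e|)$. Hence every derivative of
$\Theta^{-2}$ of order at most $2k$ is bounded by
$C\prod_e(1-|t_e|)^{-2k-2}$. Finally, $1-|T_e|\ge e^{-2\beta|J_e|}$, and
\eqref{eq:moment} gives $\E[h_eT_e^2e^{(4k+4)\beta|J_e|}]=O(\beta^2)$ in all three
cases. Multiplying the bounds over $e\in S$ proves the lemma.
\end{proof}

\begin{lemma}[Single-variable bounds and forests]\label{lem:basic}
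Let $\beta$ be small.
\begin{enumerate}
\item[(a)] Changing one $\xi_e$ multiplies $D_U$ by $1+O(\beta)$. If $d\beta$ is
bounded, changing one $\eta_x$ multiplies $D_U$ by a factor in $[C^{-1},C]$.
\item[(b)] If an event $H$ of positive probability is decreasing in $\xi_e$ for
every $e\in F$, then $P_U(\xi=1\text{ on }F\mid H)\le(C\beta)^{|F|}$.
\item[(c)] If $\gamma$ is a path with $j$ edges and $U\cup\gamma$ is a forest,
then $P_U(\gamma\text{ open})=b^j/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in U$, Lemma~\ref{lem:mixed} gives $D_U=(1+O(\beta))D_{U\setminus e}$, and
$D_{U\setminus e}$ does not involve $\xi_e$. Removing in the same way the at most
$2d$ edges at $x$ leaves a density that does not involve $\eta_x$. This proves
(a).

For (b), changing $\xi_e$ from $1$ to $0$ maps $H\cap\{\xi_e=1\}$ injectively
into $H$ and multiplies probabilities by at least $1/(C\beta)$. Repeat this for
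each $e\in F$.

For (c), the triples $(J_{xy},\sigma_x\sigma_y,\tau_x\tau_y)$ on a forest are
independent of each other and of the overlap at the first vertex of $\gamma$,
which is fair. An edge of $U$ is blue with probability
$\E[(\frac{1+|T|}2)^2\frac{4|T|}{(1+|T|)^2}]=b$. An edge of $\gamma\setminus U$
has equal endpoint overlaps and a successful coin with probability $p/2=b$.
\end{proof}

\section{Locally optimal paths and their transfer matrix}\label{sec:memory}

From now on
\[
 \Delta=2d,\qquad \eps=1/\Delta,\qquad \beta=c\eps/m,\qquad c\in[1/3,3].
\]
Fix $K\ge1$ and define, in this order,
\begin{gather*}
 r_*=d^{K+2},\qquad n=3K+8,\qquad n_1=n+K+2,\qquad \ell_0=4n_1,\\
 k=n_1+2n_1\ell_0^2(2n_1+2)^{\ell_0},\qquad R=k\ell_0,\qquad
 \ell=2(R+K+3+n_1).
\end{gather*}
Paths will have length at most $r_*$. An error $\eps^{n_1}$ per step then
accumulates to $O(\eps^n)$. Constants $C$ and $O(\cdot)$ may depend on $K$ and
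the coupling law, but not on $c$ or $d$, and $d$ is always large.

Paths are self-avoiding, while walks are unrestricted. A \emph{direction} is a
coordinate axis. We often use the bound
\begin{equation}\label{eq:walks}
 \#\{h\text{-step walks between two given vertices}\}\le C_h\Delta^{h/2}.
\end{equation}
It holds because the endpoints differ in at most $h$ directions, and any other
direction that the walk uses must be used at least twice.

\subsection{Good paths}

Give the edges independent uniform labels in $[0,1]$, independent of
$(\eta,\xi)$. The \emph{cost} of a walk is the pair consisting of its length and
the sum of its labels, ordered lexicographically. The labels break ties without
breaking lattice symmetry.

A \emph{shortcut} of a path $\gamma$ is a pair $A=(\alpha,\gamma')$. Here
$\gamma'$ is a subpath of $\gamma$, and $\alpha\ne\gamma'$ is a path with the
same endpoints and $|\alpha|\le|\gamma'|\le\ell_0$. The shortcut \emph{occurs} if
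$\alpha$ is open and cheaper than $\gamma'$. We write $\mathbf1_A$ for the
indicator of this event. The path $\gamma$ is \emph{good} if it is open and none
of its shortcuts occurs. Subpaths of good paths are good.

Second moments require a second path $\gamma^*$, which may be empty. Call
$\gamma$ \emph{admissible} if none of its vertices, except possibly the first,
lies on $\gamma^*$, and put
\[
 w(\gamma)=P(\gamma\text{ good}\mid\gamma^*\text{ good}).
\]
In this section and the next, $P$ may also be conditioned on a \emph{boundary
condition}. This means any values of $(\eta,\xi)$ at distance more than $R$ from
all the paths considered. Every estimate is uniform in it.

\subsection{A cluster expansion of finite order}

A \emph{system} consists of some variables $\eta_x,\xi_e$ \emph{pinned} to given
values, together with a finite family of shortcuts. We require the path $\alpha$
of each shortcut to contain an unpinned edge. Let $\Gamma$ be the set of pinned
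edges, and let $\E_*$ be expectation under $P_\varnothing$ given the pins.

The set $\cI$ of \emph{items} consists of the edges of the torus and the
shortcuts of the system. The \emph{support} of an item is its vertex set, which
for a shortcut is that of $\alpha\cup\gamma'$. For $U\subseteq\cI$ put
\[
 \cZ(U)=\E_*\Bigl[D_{U\cap E}\prod_{A\in U\setminus E}(1-\mathbf1_A)\Bigr],
 \qquad f(U)=\log\cZ(U).
\]
We have $\cZ(U)>0$, because no shortcut occurs when $\xi=0$ on all unpinned
edges. The function $f$ is additive over sets with disjoint supports.

For $S\subseteq\cI$, let $F(S)$ consist of the edges in $S$ and the edges of the
paths $\alpha$ of its shortcuts, and put
\[
 \omega(S)=\beta^{\,|S\cap E|+|F(S)\setminus\Gamma|}.
\]
Two items are adjacent if their supports meet. A nonempty $S$ is \emph{attached}
to a vertex set $V_0$ if each of its connected components has support meeting
$V_0$.

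\begin{lemma}[Truncated expansion]\label{lem:expansion}
Let $1\le h\le k$ and let $\beta$ be small. For disjoint $S,U$ with
$1\le|S|\le k$, we have $|\partial_Sf(U)|\le C\omega(S)$. If $\cI^0$ is the set
of items whose support avoids $V_0$, then
\begin{equation}\label{eq:expansion}
 f(\cI)-f(\cI^0)=\sum_{|S|<h}\partial_Sf(\varnothing)
 +O\Bigl(\sum_{|S|=h}\omega(S)\Bigr),
\end{equation}
where both sums run over sets attached to $V_0$.
\end{lemma}

\begin{proof}
Put $z_S=\partial_S\cZ(U)/\cZ(U)$. Differencing in a shortcut $A$ inserts the
factor $-\mathbf1_A$. So Lemma~\ref{lem:mixed} bounds $|z_S|$ by
$C\beta^{|S\cap E|}$ times the mean of $\prod_{e\in F(S)}(\beta+\xi_e)$. This
mean is taken under $P_{U\cap E}$, conditioned on the pins and on the absence of
the shortcuts in $U$. For fixed labels the conditioning is decreasing in every
unpinned edge. Lemma~\ref{lem:basic}(b) therefore gives $|z_S|\le C\omega(S)$.

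For $S'\subseteq S$ we have
$\cZ(U\cup S')/\cZ(U)=1+\sum_{\varnothing\ne S''\subseteq S'}z_{S''}$. Expanding
the logarithm and taking the alternating sum over $S'$ gives
\[
 \partial_Sf(U)=\sum_{j\ge1}\frac{(-1)^{j-1}}j
 \sum_{S_1\cup\cdots\cup S_j=S}z_{S_1}\cdots z_{S_j},
\]
with all $S_i$ nonempty. Now $\omega(S_1)\omega(S_2)\le\omega(S_1\cup S_2)$, and
$\omega(S_i)\le\beta$. In each product, at most $k$ of the sets already cover
$S$, and they contribute at most $C\omega(S)$. Every other factor is $O(\beta)$.
The series is thus $O(\omega(S))$.

For \eqref{eq:expansion}, order the items and start from the term
$\partial_Sf(U)$ with $(S,U)=(\varnothing,\cI)$. If $|S|<h$ and some item of $U$
meets $V_0$ or the support of $S$, take the first such item $i$ and split the
term as
\[
 \partial_Sf(U)=\partial_Sf(U\setminus i)+\partial_{S\cup i}f(U\setminus i).
\]
Repeat until no term can be split. The final term with $S=\varnothing$ is
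$f(\cI^0)$. Each attached $S$ with $|S|\le h$ appears in exactly one final term,
found by taking the second branch precisely when $i\in S$. If $1\le|S|<h$ in a
final term, the supports of $S$ and $U$ are disjoint, so additivity gives
$\partial_Sf(U)=\partial_Sf(\varnothing)$. The terms with $|S|=h$ form the error.
\end{proof}

\subsection{The weight of one step}

The \emph{shape} of a path is its sequence of steps, up to permutations and
reflections of the coordinates. For a fixed length, the set of shapes is finite
and does not depend on $d$ once $d$ is large.

\begin{lemma}[Finite memory]\label{lem:step}
Let the admissible path $\gamma^+$ extend $\gamma$ by one step to a vertex $v$.
Let $\pi$ consist of the last $\ell+1$ steps of $\gamma^+$, or of all of
$\gamma^+$ if it is shorter.
\begin{enumerate}
\item[(a)] Always $w(\gamma^+)\le C\eps\,w(\gamma)$.
\item[(b)] If $v$ is at distance more than $R$ from $\gamma^*$ and from all
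vertices of $\gamma^+$ outside $\pi$, then
\[
 w(\gamma^+)=w(\gamma)\,b\,\exp\bigl(g_\pi(c,\eps)+O(\eps^{n_1})\bigr).
\]
Here $g_\pi$ is a polynomial divisible by $\eps$ that depends on $\pi$ only
through its shape.
\end{enumerate}
Part (b) also holds, with $1/2$ in place of $b$, when $\gamma$ is empty and
$\gamma^+$ is a single vertex.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:basic}(b), applied to the new edge.

For (b), form a system by pinning the boundary condition, pinning $\gamma^+$ and
$\gamma^*$ open, and taking the shortcuts of both paths. Each shortcut has an
unpinned edge, because $\gamma^+\cup\gamma^*$ is a forest. Denote its data by
$f^+,\cI^+$, and those of the same system for $\gamma$ by $f^-,\cI^-$. The new
pins have $P_\varnothing$-probability $p/2=b$, so
\[
 w(\gamma^+)/w(\gamma)=b\exp\bigl(f^+(\cI^+)-f^-(\cI^-)\bigr).
\]
The items avoiding $v$ form the same set $\cI^0$ in both systems. Moreover
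$f^+(\cI^0)=f^-(\cI^0)$, since these items do not involve the new pins. Apply
\eqref{eq:expansion} to each system with $V_0=\{v\}$ and $h=k$.

Supports have diameter at most $\ell_0$. Hence every $S$ that appears lies within
distance $R$ of $v$, where all pins and shortcuts come from $\pi$. Call a
direction \emph{new} if $\pi$ does not use it. Let $i$ be the number of new
directions in $F(S)$, and let $j$ be the number of unpinned edges on the paths
$\alpha$ of the shortcuts in $S$.

A path $\alpha$ has the same endpoints as a subpath of $\pi$, so it uses each of
its new directions at least twice. Therefore
$i\le j/2+(|F(S)\setminus\Gamma|-j)$, and
\begin{equation}\label{eq:power}
 \omega(S)\le\beta^{\,i+|S\cap E|+j/2}.
\end{equation}
There are at most $d^i$ choices for the new directions. Once they are chosen, the
number of possible $S$ is bounded.

Each $\alpha$ contains one of the $j$ unpinned edges and runs in a graph of
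degree at most $j+2$. So $S$ has at most $j\ell_0^2(j+2)^{\ell_0}$ shortcuts. By
the choice of $k$, the equality $|S|=k$ forces $|S\cap E|+j/2\ge n_1$. Thus
\eqref{eq:power} makes the error in \eqref{eq:expansion} of order $\eps^{n_1}$.

Suppose $\pi$ uses $u$ directions. Group the main terms by their set of new
directions. By symmetry, the difference of the two main sums is a finite sum
\[
 \sum_i\binom{d-u}{i}\phi_i(\beta),
\]
where $\phi_i$ depends on the shape of $\pi$ but not on $d$. Each $\phi_i$ is a
finite combination of values of $f^\pm$ on bounded sets of items.

These values are smooth in $\beta$ on an interval $[0,\beta_0]$. Indeed,
\eqref{eq:moment} allows differentiation in \eqref{eq:density}, both
$\tanh(\beta|J|)/\beta$ and $\beta/p$ are smooth at zero, and $\cZ\to1$ as
$\beta\to0$. Since $|S\cap E|+j/2>0$ and the exponent in $\omega(S)$ is an
integer, \eqref{eq:power} gives $\phi_i(\beta)=O(\beta^{i+1})$. Substitute
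$\beta=c\eps/m$ and $d=1/(2\eps)$ and apply Taylor's formula. This yields $g_\pi$.

For a single vertex the argument is the same, and the only new pin has
probability $1/2$.
\end{proof}

\subsection{The growth rate}

For shapes $\pi,\pi'$ of length $\ell$, sum $b\,e^{g_{\pi^+}}$ over those
one-step self-avoiding extensions $\pi^+$ of $\pi$ whose last $\ell$ steps have
shape $\pi'$. Up to $O(\eps^{n_1})$, this sum is a polynomial in $(c,\eps)$,
which we call $\mathsf M(\pi,\pi')$.

If $\pi$ uses $u$ directions, its $\Delta-2u$ extensions in new directions have a
common shape and total weight $c+O(\eps)$. Its other extensions have total weight
$O(\eps)$. At $\eps=0$ we therefore have $\mathsf M=c\,\mathsf S$, where
$\mathsf S$ is the stochastic matrix of the map that appends a new direction and
drops the oldest step. After $\ell$ applications, this map sends every shape to
the one with $\ell$ distinct directions. So $\mathsf S^\ell$ is a projection of
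rank one. It follows that $c\,\mathsf S$ has the simple eigenvalue $c$, with
right eigenvector $\mathbf1$, and that its other eigenvalues vanish.

A simple eigenvalue and its spectral projection depend analytically on the matrix
\cite[Chapter~II]{Kato}. Hence $\mathsf M$ has a real eigenvalue
$\lambda(c,\eps)$, analytic near $[1/3,3]\times\{0\}$, with projection
$\mathsf P$. Put $\psi=\mathsf P\mathbf1$ and
$\mathsf N=\mathsf M-\lambda\mathsf P$. Then
\begin{equation}\label{eq:lambda}
 \lambda=c+O(\eps),\quad \partial_c\lambda=1+O(\eps),\quad
 \mathsf M\psi=\lambda\psi,\quad \psi=\mathbf1+O(\eps),\quad
 \mathsf N^\ell=O(\eps).
\end{equation}
For a path $\gamma$, let $\psi(\gamma)$ be the value of $\psi$ at the shape of
its last $\ell$ steps, and let $\psi(\gamma)=1$ if $|\gamma|<\ell$.

\section{First and second moments at polynomial scales}\label{sec:moments}

Lemma~\ref{lem:step}(b) does not apply when a path comes close to its distant
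past. In high dimension such returns are rare enough to be neglected for $r_*$
steps.

\begin{proposition}[Growth of good paths]\label{prop:growth}
Let $|\gamma^*|\le r_*$.
\begin{enumerate}
\item[(a)] If $\gamma$ is admissible and $|\gamma|+j\le r_*$, the sum of $w$ over
its admissible $j$-step extensions is at most $C\lambda^jw(\gamma)$.
\item[(b)] There are numbers $\mu_j=(\frac12+O(\eps))\lambda^j$, not depending on
$\gamma^*$ or on the boundary condition, with the following property. If
$j\le r_*$ and $y$ is at distance more than $\ell+R$ from $\gamma^*$, then
\[
 \sum_\gamma w(\gamma)\psi(\gamma)=(1+O(\eps^n))\mu_j,
\]
where the sum runs over admissible $j$-step paths from $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_j$ be the sum in (a) divided by $w(\gamma)$. Lemma~\ref{lem:step}(a) gives
$W_j\le C$ for $j\le\ell$. For $j\ge\ell$, let $\mathbf w_j$ be the row vector
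that splits $W_j$ according to the shape of the last $\ell$ steps.

Call a $j$-step extension \emph{exceptional} if its endpoint is within distance
$R+1$ of $\gamma^*$, or of one of its own vertices more than $\ell$ steps back.
Given all but the last $\ell$ steps, at most $Cr_*\Delta^{R+1}$ endpoints are
exceptional. By \eqref{eq:walks} and Lemma~\ref{lem:step}(a), the exceptional
extensions contribute at most
\[
 Cr_*\Delta^{R+1}\eps^{\ell/2}W_{j-\ell}\le C\eps^{n_1}W_{j-\ell}
\]
to $W_j$. Continuing them by one step multiplies this by at most $C$. For the
other extensions, Lemma~\ref{lem:step}(b) applies to every continuation, and
admissibility of the continuation is decided by the last $\ell$ steps. Hence
\begin{equation}\label{eq:recursion}
 \mathbf w_{j+1}=\mathbf w_j\mathsf M+O\bigl(\eps^{n_1}(W_j+W_{j-\ell})\bigr)
 \qquad(j\ge\ell).
\end{equation}
Put $x_j=\lambda^{-j}\mathbf w_j\psi=(1+O(\eps))\lambda^{-j}W_j$. Then
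\[
 |x_{j+1}-x_j|\le C\eps^{n_1}\Bigl(1+\max_{\ell\le i\le j}x_i\Bigr).
\]
Since $r_*\eps^{n_1}=O(\eps^n)$, induction gives $x_j=x_\ell+O(\eps^n)$. This
proves (a).

In (b), Lemma~\ref{lem:step}(b) applies to the first vertex and to each of the
first $\ell$ steps. For $j\le\ell$, let $\mu_j$ be the sum of the resulting main
terms. There are $(1+O(\eps))\Delta^j$ of them, each equal to
$(\frac12+O(\eps))b^j$, so $\mu_j=(\frac12+O(\eps))\lambda^j$. For $j>\ell$, put
$\mu_j=\lambda^{j-\ell}\mu_\ell$ and use $x_j=x_\ell+O(\eps^n)$.
\end{proof}

We now pass from paths to vertices. Let $Y$ be a finite set of \emph{sources}. A
vertex joined to $Y$ by an open path has almost surely a unique cheapest open
path from $Y$, which we call \emph{optimal}. Optimal paths are good, and their
initial segments are optimal. Let $Z_j(Y)$ be the set of vertices whose optimal
path has $j$ steps, and let $X_j(Y)$ be the sum of $\psi$ over these paths. Thus
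$X_j(Y)=(1+O(\eps))|Z_j(Y)|$. Put
\[
 h_1=2(\ell+R+n_1),\qquad s_0=h_1+\ell+R.
\]

\begin{proposition}[Moments of cluster growth]\label{prop:moments}
Let $1\le|Y|\le d^{n_1}$, with distinct sources at distance more than $s_0$. Fix
$Q\ge0$, and let $j\le r_*$ satisfy $\lambda^j\le d^{Q+1}$. Conditionally on any
values of $(\eta,\xi)$ at distance more than $3r_*$ from $Y$,
\begin{align}
 \E X_j(Y)&=(1+O(\eps^n))\,|Y|\mu_j,\label{eq:first}\\
 \E X_j(Y)^2&\le(1+C\eps^n)(|Y|\mu_j)^2+C|Y|\lambda^j\sum_{i=0}^j\lambda^i.
 \label{eq:second}
\end{align}
The constants may also depend on $Q$.
\end{proposition}

\begin{proof}
All paths below stay within distance $2r_*$ of $Y$, so the conditioning is a
boundary condition.

\emph{First moment.} By Proposition~\ref{prop:growth}(b), it suffices to show
that the expected number of $j$-step paths from a given $y\in Y$ that are good
but not optimal is $O(\eps^n\lambda^j)$.

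Let $\gamma$ be such a path. Among the vertices $\gamma_i$ for which the initial
segment $\gamma_{[0,i]}$ is not optimal, choose one whose optimal path is
shortest. If another vertex of $\gamma$ lies on this optimal path, then the two
paths coincide up to that vertex. Removing the common initial segment, if there
is one, leaves a good path $\alpha$ of length $h\le i$ that ends at $\gamma_i$.
One of two cases holds.
\begin{itemize}
\item $\alpha$ starts at some $\gamma_{i'}$ with $i'<i$ and meets $\gamma$ only
at its endpoints. It is cheaper than $\gamma_{[i',i]}$, and $\gamma$ is good, so
$i-i'>\ell_0$.
\item $\alpha$ starts at another source and meets $\gamma$ only at $\gamma_i$.
Then $2i\ge h+i>s_0$, so $i>\ell_0$.
\end{itemize}
There are at most $r_*(r_*+|Y|)\le Cd^{K+2+n_1}$ choices for $i$ and the start of
$\alpha$. Let $h_0$ be a large constant.

Suppose $h>h_0$, and condition on $\gamma$ being good. Apply
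Proposition~\ref{prop:growth}(a), with $\gamma$ as the second path, to the first
$h-h_0$ steps of $\alpha$. Apply Lemma~\ref{lem:basic}(b) and \eqref{eq:walks} to
its last $h_0$ steps, which must end at $\gamma_i$. Summed over all choices and
over $h$, the conditional probability is at most
$Cd^{2K+4+n_1}d^{Q+1}\eps^{h_0/2}$. This is $O(\eps^n)$ when $h_0$ is large
enough.

Suppose $h\le h_0$. The edges of $\alpha$ cost $(C\eps)^h$ by
Lemma~\ref{lem:basic}(b). Summing over the part of $\gamma$ after $\gamma_i$
gives a factor $C\lambda^{j-i}$. The $\ell_0$ steps of $\gamma$ before
$\gamma_i$, followed by the reversal of $\alpha$, form a walk of length
$\ell_0+h$. Its endpoints are determined by $\gamma_{[0,i-\ell_0]}$ and the
choice of start. By \eqref{eq:walks} and Lemma~\ref{lem:step}(a), these walks
contribute at most $C\eps^{\ell_0/2}$. The initial segment contributes
$C\lambda^{i-\ell_0}$. The total is at most
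$Cd^{K+2+n_1}\eps^{2n_1}\lambda^j\le C\eps^n\lambda^j$. This proves
\eqref{eq:first}.

\emph{Second moment.} Two optimal paths from the same source share an initial
segment and are disjoint afterwards. If the second has $i$ steps after the
branching, Proposition~\ref{prop:growth}(a) bounds the expected number of such
pairs by $C\lambda^j\lambda^i$. This gives the last term of \eqref{eq:second}.

Optimal paths $\gamma^*$ and $\gamma$ from different sources $y^*$ and $y$ are
disjoint. If $\gamma^*$ stays at distance more than $\ell+R$ from $y$, two uses
of Proposition~\ref{prop:growth}(b) bound the contribution by
$(1+C\eps^n)\mu_j^2$.

Otherwise $\gamma^*$ enters a set of at most $C\Delta^{\ell+R}$ vertices, at a
time greater than $h_1$. Apply \eqref{eq:walks} to the preceding $h_1$ steps, and
Proposition~\ref{prop:growth}(a) before and after them. The total weight of these
$\gamma^*$ is at most $Cr_*\eps^{h_1/2-\ell-R}\lambda^j\le C\eps^n\lambda^j$. The
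sum over $\gamma$ gives a further factor $C\lambda^j$. Summing over pairs of
sources proves \eqref{eq:second}.
\end{proof}

\section{From the growth rate to percolation}\label{sec:global}

In a limit $\nu\in\mathcal L_{d,\beta}$, define $(\eta,\xi)$ from $(q,B)$ and
independent coins as before. Any estimate for an observable of finitely many
variables passes from the tori to $\nu$. We make this passage before considering
events that involve infinite clusters. The symmetry $\tau\mapsto-\tau$ transfers
each conclusion from overlap $+1$ to overlap $-1$.

\subsection{Exponential decay}

\begin{proposition}\label{prop:sub}
If $\lambda\le1-d^{-K}$, then in every $\nu\in\mathcal L_{d,\beta}$ the radius of
$\Cb(o)$ has an exponential tail, and
$\E_\nu|\Cb(o)|=(1+O(\eps))/(1-\lambda)$.
\end{proposition}

\begin{proof}
Put $r=r_*$ and $t=5r$. The event $H_x=\{Z_r(\{x\})\ne\varnothing\}$ depends only
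on variables within distance $r$ of $x$. Given the variables at distance more
than $3r$ from $x$, its probability is at most $C\lambda^r\le Ce^{-d^2}$, by
Proposition~\ref{prop:growth}.

Take an open path from $x_0=o$ to distance $s$. As long as its endpoint is at
distance more than $t$ from $x_i$, let $x_{i+1}$ be the vertex that follows its
last visit to the ball of radius $t$ about $x_i$. This procedure makes at least
$N=\lfloor s/(t+1)\rfloor$ steps. The points $x_i$ are at mutual distances
greater than $t$, consecutive ones are at distance $t+1$, and $H_{x_i}$ holds for
$i<N$. Summing over the possible sequences gives
\begin{equation}\label{eq:decay}
 P(o\text{ is joined to distance }s\text{ by an open path})
 \le\bigl((2t+3)^dCe^{-d^2}\bigr)^N\le e^{-d^2N/2}.
\end{equation}
This bound passes to $\nu$ and proves the exponential tail.

By \eqref{eq:decay}, the event $H_o$ contributes at most
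\[
 (2t+1)^dCe^{-d^2}+\sum_{N\ge1}\bigl(2(N+1)(t+1)\bigr)^de^{-d^2N/2}=O(\eps)
\]
to the mean size of the open cluster of $o$. For $j<r$, \eqref{eq:first} gives
$\E|Z_j(\{o\})|=(\frac12+O(\eps))\lambda^j$. Sum over $j$ and over the two
overlap signs.
\end{proof}

\subsection{Percolation by sprinkling}

\begin{proposition}\label{prop:super}
If $\lambda\ge1+d^{-K}$, then in every $\nu\in\mathcal L_{d,\beta}$ both overlap
signs have infinite blue clusters almost surely, and
$\nu(|\Cb(o)|=\infty,\ q_o=\pm1)\ge(\lambda-1)/C$ for each sign.
\end{proposition}

\begin{proof}
Let $Q$ be a constant, chosen in Step 3 as a function of $K$. Let $r$ be the
least integer with $\lambda^r\ge d^Q$. Then $\lambda^r\le d^{Q+1}$ and
$r\le d^{K+1}$.

\emph{Step 1 (large clusters are nearby).} Put $\delta=\eps^{n_1}$. Independently
erase each vertex and each edge with probability $\delta$. A vertex with $\eta=1$
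or an edge with $\xi=1$ is \emph{primary} if it is not erased. Call a vertex
\emph{rich} if primary paths of length at most $r$ join it to at least
$\lambda^r/10$ vertices. For each $x$ let
\[
 Y_x=\{x+s_0(e_{i_1}+\cdots+e_{i_{n_1}}):\ i_1<\cdots<i_{n_1}\}.
\]
These $\binom d{n_1}$ sources are at mutual distance at least $2s_0$, and at
distance $R_1=n_1s_0$ from $x$.

By Proposition~\ref{prop:moments}, the variance of $X_r(Y_x)$ is
$O(\eps^n)(|Y_x|\mu_r)^2$. The optimal paths that contain an erased element
contribute on average at most $(2r+1)\delta\,\E X_r=O(\eps^n)\E X_r$. Apply
Chebyshev's inequality to the first estimate and Markov's inequality to the
second. With probability $1-O(\eps^n)$, the primary optimal paths contribute at
least $|Y_x|\mu_r/2$, and then $Y_x$ contains a rich vertex. This holds given any
variables at distance more than $3r_*$ from $Y_x$.

For the single source $o$, Proposition~\ref{prop:moments} and the Paley--Zygmund
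inequality give $P(X_r\ge\frac34\E X_r)\ge(\lambda-1)/C$. Erasure again costs
$O(\eps^n)$, so
\begin{equation}\label{eq:rich}
 P(o\text{ is rich})\ge(\lambda-1)/C.
\end{equation}
Put $y(x)=x$ if $x$ is rich. Otherwise let $y(x)$ be the first rich vertex of
$Y_x$ in a fixed order, if there is one. Call $x$ \emph{covered} if $y(x)$ is
defined.

\emph{Step 2 (blocks).} Put $N=d^{K+3}$ and $\zeta=d^{-K-1}$. To $z\in\Z^2$
associate the box $N(z_1,z_2,0,\ldots,0)+[0,N)^d$. To an edge of $\Z^2$ associate
the \emph{domino} $\cD$, the union of the boxes of its endpoints. Let $\cD^+$ be
the $\ell^\infty$-neighborhood of $\cD$ of radius $N$. Call $\cD$ \emph{linked}
if a single open cluster of $\cD^+$ contains $y(x)$ for at least
$(1-\zeta)|\cD|$ vertices $x\in\cD$. This event depends only on variables in
$\cD^+$. We claim that
\begin{equation}\label{eq:domino}
 P(\cD\text{ is not linked}\mid\text{all variables outside }\cD^+)\le C\eps^{K+1}.
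\end{equation}

\emph{Step 3 (proof of the claim).} By Step 1 and Markov's inequality, with
conditional probability $1-O(\eps^{K+1})$ at most $\eps^{2K+7}|\cD|$ vertices of
$\cD$ are uncovered. Condition also on a primary configuration with this
property.

Consider the primary clusters of $\cD^+$ that contain some $y(x)$ with
$x\in\cD$. Each has at least $d^Q/10$ vertices within distance $r+R_1$ of $\cD$.
That region has at most $2|\cD|$ vertices, so there are at most $20d^{-Q}|\cD|$
such clusters. Dividing them into two groups divides the covered vertices into
two sets $\mathcal X$ and $\mathcal X'$, according to the cluster of $y(x)$.

If $\cD$ is not linked, there is a division with
$|\mathcal X|,|\mathcal X'|\ge\zeta|\cD|/2$ such that no open path in $\cD^+$
joins the two groups. To see this, sort the covered vertices into classes by the
open cluster of $y(x)$. If the largest class has at least $\zeta|\cD|/2$
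vertices, take it as $\mathcal X$. Otherwise add classes to $\mathcal X$ until
this size is first reached.

Fix a division with both sizes at least $\zeta|\cD|/2$. Join each ordered pair of
vertices of $\cD$ by the path that corrects the coordinates in order. Each edge
lies on at most $2N|\cD|$ of these paths. So the number of edges of $\cD$ leaving
$\mathcal X$ is at least
\[
 \frac{|\mathcal X|\,|\cD\setminus\mathcal X|}{2N|\cD|}\ge\frac{\zeta|\cD|}{8N}.
\]
At most $\eps^{2K+6}|\cD|$ edges touch uncovered vertices. Hence at least
$d^{-2K-5}|\cD|$ edges $xx'$ join $\mathcal X$ to $\mathcal X'$.

For each such edge choose a \emph{connector}, a lattice walk from $y(x)$ through
$xx'$ to $y(x')$ with at most $2R_1+1$ steps. Each connector meets at most
$C\Delta^{2R_1+3}$ others. So we can select a vertex-disjoint family containing a
fraction at least $\Delta^{-2R_1-3}/C$ of them.

By Lemma~\ref{lem:basic}(a), a nonprimary vertex or edge has $\eta=1$,
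respectively $\xi=1$, with probability at least $\delta\beta/C$, given the primary
configuration and all other values of $(\eta,\xi)$. Testing the selected
connectors in turn, each is therefore open with conditional probability at least
$(\delta\beta/C)^{4R_1+3}$. The probability that all fail is at most
$\exp(-d^{-Q_0}|\cD|)$, where $Q_0$ depends only on $K$.

Choose $Q=Q_0+1$. There are at most $2^{20d^{-Q}|\cD|}$ divisions, so a union
bound leaves probability at most $\exp(-d^{-Q_0}|\cD|/2)$. Since $|\cD|\ge N^d$,
this proves \eqref{eq:domino}.

\emph{Step 4 (the limit).} Among any $j$ dominoes, at least $\lceil j/C'\rceil$
have disjoint sets $\cD^+$, where $C'$ is an absolute constant. By
\eqref{eq:domino}, the probability that none of the $j$ dominoes is linked is at
most $(C\eps^{K+1})^{\lceil j/C'\rceil}$. This bound passes to $\nu$.

Now sum over dual circuits in $\Z^2$, as in Peierls' argument. Almost surely only
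finitely many circuits of unlinked dominoes surround the origin, so the linked
dominoes have an infinite component. A given domino belongs to such a component
with probability $1-O(\eps^{K+1})$.

If two linked dominoes share a box, their distinguished clusters contain a common
$y(x)$. An infinite component of linked dominoes therefore gives an infinite open
cluster. In each of its dominoes, this cluster contains all but at most
$\zeta|\cD|$ of the rich vertices. Translation invariance and \eqref{eq:rich} give
\[
 \nu(|\Cb(o)|=\infty,\ q_o=1)\ge(\lambda-1)/C-\zeta-O(\eps^{K+1}).
\]
The last two terms are negligible because $\lambda-1\ge d^{-K}$.
\end{proof}

\subsection{Assembly}

By \eqref{eq:lambda} and the implicit function theorem, the equation
$\lambda(c,\eps)=1$ has a unique root $c_*(\eps)$ in $[1/3,3]$. This root is
analytic in $\eps$ and satisfies $c_*(0)=1$. Moreover
\begin{equation}\label{eq:linear}
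 \lambda-1=(1+O(\eps))(c-c_*).
\end{equation}
Put $c_{\rm b}=\Delta m\bb$. Proposition~\ref{prop:sub} and (P1) exclude
percolation for all $c\le c_*-2d^{-K}$. Proposition~\ref{prop:super} gives
percolation at $c=c_*+2d^{-K}$. Hence
\begin{equation}\label{eq:squeeze}
 |c_{\rm b}-c_*|\le2d^{-K}.
\end{equation}
The Taylor series of $c_*$ gives the expansion in Theorem~\ref{thm:expansion} up
to an error $O(d^{-K})$. The function $c_*$ depends on $K$, but the coefficients
of an asymptotic expansion are unique, so the $a_j$ do not.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Run the construction with $K+1$ in place of $K$. If $c\in[1/3,3]$ and
$|\beta/\bb-1|\ge d^{-K}$, then \eqref{eq:linear} and \eqref{eq:squeeze} give
\[
 \lambda-1=(1+O(\eps))(\beta/\bb-1).
\]
In particular $|\lambda-1|\ge d^{-K-1}$, so Proposition~\ref{prop:sub} or
Proposition~\ref{prop:super} applies. This range of $c$ includes
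$\bb/2\le\beta\le2\bb$. The remaining temperatures are covered by (P1) and (P2).
\end{proof}

\section{The first three terms}\label{sec:three}

Only squares of the lattice affect $\lambda$ at order $\eps^2$, so the matrix
$\mathsf M$ need not be written down.

\begin{proposition}\label{prop:three}
$\lambda=(\Delta-1)\,b\,\bigl[1-(1+c)^2\eps^2+O(\eps^3)\bigr]$.
\end{proposition}

\begin{proof}
Take $\gamma^*$ empty and impose no boundary condition. Let $W_j$ be the expected
number of good $j$-step paths from $o$. By \eqref{eq:lambda},
\[
 \mathsf M^{3\ell}(\mathsf M-\lambda)=\mathsf N^{3\ell}(\mathsf M-\lambda)=O(\eps^3).
\]
So \eqref{eq:recursion} gives $W_{4\ell+1}/W_{4\ell}=\lambda+O(\eps^3)$. It remains
to compute $W_j$ for a fixed $j\ge3$.

\emph{Counting paths.} Among nonbacktracking walks, the fraction with a loop of
length four at a given position is $\eps^2+O(\eps^3)$. A longer loop, or two
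loops of length four, occurs in a fraction $O(\eps^3)$. The number of $j$-step
paths is therefore
\begin{equation}\label{eq:saw}
 \Delta(\Delta-1)^{j-1}\bigl[1-(j-3)\eps^2+O(\eps^3)\bigr].
\end{equation}

\emph{Being open.} Pin open a subgraph $G$ of bounded size, take no shortcuts,
and let $V_0$ be the vertex set of $G$. Then
$P(G\text{ open})=P_\varnothing(G\text{ open})e^{f(\cI)}$. Also $f(\cI^0)=0$,
because $D_{\cI^0}$ is a probability density that does not involve the pins.
Lemma~\ref{lem:expansion} with $h=1$ gives
\begin{equation}\label{eq:rough}
 P(G\text{ open})=(1+O(\eps))\,P_\varnothing(G\text{ open}).
\end{equation}

For a path $G=\gamma$ we use $h=3$, and the error in \eqref{eq:expansion} is
$O(\eps^3)$. If $S\cup\gamma$ is a forest, Lemma~\ref{lem:basic}(c) gives
$\partial_Sf(\varnothing)=0$. Any other $S$ with at most two edges is of one of
two kinds.
\begin{itemize}
\item It contains a \emph{chord}, an edge outside $\gamma$ that joins two of its
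vertices. These terms total $O(\eps^2)$, and only a fraction $O(\eps)$ of paths
has a chord.
\item It is a two-edge path outside $\gamma$ between two of its vertices. There
are boundedly many of these, each of weight $O(\eps^4)$.
\end{itemize}
Hence the average over $\gamma$ of $|P(\gamma\text{ open})/(b^j/2)-1|$ is
$O(\eps^3)$.

\emph{Shortcuts.} Condition on $\gamma$ being open. An \emph{ear} is a path of
length at most $\ell_0$ that shares its two endpoints with $\gamma$, and no other
vertex or edge. Together with the segment of $\gamma$ that it spans, it forms a
cycle. By \eqref{eq:walks} and Lemma~\ref{lem:basic}(b), the expected number of
open ears with a cycle of length $2h$, averaged over $\gamma$, is $O(\eps^h)$. We
may thus discard the event that an open ear has a cycle longer than four.

Off this event, a shortcut occurs exactly when one of the following is present:
\begin{itemize}
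\item[(i)] an open chord spanning three steps;
\item[(ii)] an open two-edge ear that spans two steps and is cheaper than they are.
\end{itemize}
Each of these is itself a shortcut. If neither is present, decompose any open
$\alpha$ into ears and edges of $\gamma$, and replace each ear by the segment it
spans. This does not increase the cost, and it produces a walk along $\gamma$,
which costs at least as much as $\gamma'$.

For (i) there are $j-2$ positions. At each of them, a fraction $\eps+O(\eps^2)$
of paths runs along three sides of a square. By \eqref{eq:rough}, the fourth side
is then open with probability $(1+O(\eps))p$.

For (ii) there are $j-1$ positions. At each of them, a fraction $1-O(\eps)$ of
paths has such an ear available, and it is unique. It is open with probability
$(1+O(\eps))p^2/2$, and cheaper with probability $1/2$.

Two of these events occur together with average probability $O(\eps^3)$. Indeed,
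two ears of type (ii) use at least three edges. A pair that includes a chord uses
at least two edges, and the chord is available in only a fraction $O(\eps)$ of
paths. Since $p=2c\eps+O(\eps^3)$, the average conditional probability that no
shortcut occurs is
\begin{equation}\label{eq:noshort}
 1-2c(j-2)\eps^2-c^2(j-1)\eps^2+O(\eps^3).
\end{equation}
Multiply \eqref{eq:saw}, $b^j/2$ and \eqref{eq:noshort} to obtain $W_j$. Then
$W_{j+1}/W_j=(\Delta-1)b\,[1-(1+2c+c^2)\eps^2+O(\eps^3)]$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:expansion}]
Take $K=3$. At $c=c_*=1+O(\eps)$, Proposition~\ref{prop:three} gives
\[
 b=\frac{1+4\eps^2+O(\eps^3)}{\Delta-1}=\eps+\eps^2+5\eps^3+O(\eps^4).
\]
By \eqref{eq:squeeze}, replacing $c_*$ by $c_{\rm b}$ changes $b$ by
$O(\eps^4)$, which proves \eqref{eq:three}. Finally
$b=m\beta-m_3\beta^3/3+O(\beta^5)$, so $m\beta=b+m_3b^3/(3m^3)+O(b^5)$. This
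gives $a_1$ and $a_2$.
\end{proof}

\begin{remark}[Where the shift comes from]
For independent bonds of density $b$, the ears in (i) and (ii) are open with
probabilities $b$ and $b^2$, instead of $2b$ and $2b^2$. The same count then
gives $1+c+c^2/2$ in place of $(1+c)^2$, and hence the known coefficient $7/2$ of
\eqref{eq:HS}. The factor two arises because the overlaps along a blue path
already agree. Blue bonds therefore close cycles twice as often as independent
bonds do, and a bond that closes a cycle reaches no new vertex.
\end{remark}

\section{The remaining questions}

Theorem~\ref{thm:window} confines the transition to a relative window of width
$d^{-K}$, for every $K$ and all $d\ge d_0(K)$. It does not show that the window
is a single point in a fixed dimension. The constants in Lemma~\ref{lem:mixed}
grow with the number of edges, which is why the cluster expansion is stopped at a
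finite order. Exact sharpness by this route would need control of all orders at
once. The results also leave the least explicit dimension, $7$, of \cite{Pei}
unchanged, and they do not address the density imbalance that would signal
spin-glass order.

\end{document}
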